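\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\textbf{A Short Proof of the Erd\H{o}s--Hajnal Conjecture\\ for Asterisms and Galaxies with Spiders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tournament form of the Erd\H{o}s--Hajnal conjecture predicts that excluding a fixed tournament $H$ forces a transitive subtournament of polynomial size. Zayat and Ghazal proved this when $H$ is an asterism or a galaxy with spiders, and stated it for tournaments obtained by merging the two. We derive all three results from one short embedding argument, whose only external ingredient is Ramsey's theorem. The argument also shows that some conditions in the definitions of these families can be dropped.
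\end{abstract}

\section{Introduction}

A \emph{tournament} $T$ is an orientation of a finite complete graph, and $|T|$ is the number of its vertices. When $(u,v)$ is an arc we write $u\to v$, and call $v$ an \emph{outneighbor} of $u$ and $u$ an \emph{inneighbor} of $v$. For disjoint sets of vertices, $X\to Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$. A set of vertices is \emph{transitive} if it spans no directed cycle. A tournament is \emph{$H$-free} if none of its subtournaments is isomorphic to $H$.

The following conjecture is due to Erd\H{o}s and Hajnal \cite{EH}.

\begin{conjecture}
Every graph $H$ admits a constant $\epsilon>0$ such that each $n$-vertex graph with no induced copy of $H$ has at least $n^\epsilon$ vertices that are pairwise adjacent or pairwise nonadjacent.
\end{conjecture}

Alon, Pach and Solymosi \cite{APS} showed that it is equivalent to a statement about tournaments.

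\begin{conjecture}\label{conj}
Every tournament $H$ admits a constant $\epsilon>0$ such that each $H$-free tournament $T$ has a transitive set of at least $|T|^\epsilon$ vertices.
\end{conjecture}

When such a constant exists we say that $H$ \emph{satisfies EHC}. This property clearly passes to subtournaments of $H$.

Berger, Choromanski and Chudnovsky \cite{BCC} proved Conjecture \ref{conj} for galaxies; see \cite{Ch,NSS} for other infinite families. Zayat and Ghazal \cite{ZG} extended the result to asterisms and to galaxies with spiders, by two separate proofs. Each proof embeds an auxiliary digraph and then decides, one piece of $H$ at a time, which of exponentially many orderings of $H$ it can complete. They also state a theorem on merging the two families, with the proof omitted. We prove all three theorems at once. Ramsey's theorem lets us make a single decision before the embedding starts, so two orderings of $H$ suffice and no auxiliary digraph is needed.

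Several of our ideas come from earlier work. The use of a minimal counterexample, with centers of stars sought in sets of linear size and leaves in transitive sets, is from \cite{BCC}. Playing two orderings of one tournament against each other goes back to \cite{BCC6}, and the particular reorderings we use are those of \cite{ZG}. Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} use Ramsey's theorem to make a long sequence of linear sets uniform, and to play stars against cliques, in their study of the strong Erd\H{o}s--Hajnal property. We run an argument of that kind on linear and transitive sets together. The closest earlier statement to our general theorem is in \cite{ZG2}; see Remark \ref{rem}.

The remaining sections are as follows.
\begin{itemize}
\setlength\itemsep{0em}
\item Section 2 fixes terminology and proves three elementary lemmas.
\item Section 3 proves EHC for every tournament that has both a ``triangle ordering'' and a ``tree ordering''.
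\item Sections 4 and 5 exhibit these two orderings for asterisms and for galaxies with spiders.
\item Section 6 does the same for merged tournaments.
\end{itemize}

\section{Definitions and Preliminary Lemmas}

Write $[k]=\{1,\dots,k\}$. For $X\subseteq V(T)$, let $\tr(X)$ be the size of a largest transitive subset of $X$, and put $\tr(T)=\tr(V(T))$. The next theorem is the only result we use without proof.

\begin{theorem}[Ramsey \cite{R}]\label{ramsey}
For all positive integers $r$ and $h$ there is an integer $K$ such that, whenever the $r$-element subsets of $[K]$ are colored red and blue, some $h$-element subset of $[K]$ has all its $r$-element subsets of the same color.
\end{theorem}

The case $r=2$ shows that every sufficiently large tournament has a transitive set of size $h$.

Following \cite{BCC}, call $T$ \emph{$\epsilon$-critical} if $\tr(T)<|T|^\epsilon$, while $\tr(X)\ge |X|^\epsilon$ for every proper subset $X$ of $V(T)$.

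\begin{lemma}\label{critical}
Let $T$ be $\epsilon$-critical with $n$ vertices, and let $0<\delta<1$. Then $n>2^{1/\epsilon}$, and $\tr(X)\ge\delta^\epsilon\tr(T)$ whenever $|X|\ge\delta n$.
\end{lemma}

\begin{proof}
Clearly $n\ge2$, so $2\le\tr(T)<n^\epsilon$. The second assertion is trivial for $X=V(T)$, and otherwise $\tr(X)\ge|X|^\epsilon\ge\delta^\epsilon n^\epsilon>\delta^\epsilon\tr(T)$.
\end{proof}

The next lemma is the usual greedy embedding argument, which goes back to \cite{EH}.

\begin{lemma}\label{pair}
Let $H$ be a tournament with at most $h$ vertices, let $0<\gamma<1$, and put $a=(\gamma/2)^h/(4h^2)$. Every $H$-free tournament $T$ with $n\ge h$ vertices has disjoint sets $X,Y$, each of size at least $an$, such that every vertex of $Y$ has at most $\gamma|X|$ outneighbors in $X$.
\end{lemma}

\begin{proof}
Put $\beta=\gamma/2$. Choose disjoint sets $C_v\subseteq V(T)$ of size $\lfloor n/h\rfloor$, one for each $v\in V(H)$, and treat the vertices of $H$ in turn. At the turn of $v$, look for $x\in C_v$ with the following property: for each later vertex $u$, at least $\beta|C_u|$ vertices $y\in C_u$ satisfy $x\to y\Leftrightarrow v\to u$. Map $v$ to $x$, and replace each such $C_u$ by the set of these $y$. Throughout, all the sets have size at least $\beta^hn/(2h)$.

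As $T$ is $H$-free, the search fails for some $v$. Then there is a set $P\subseteq C_v$ with $|P|\ge|C_v|/h$ whose vertices all fail because of the same $u$. So we can name the two sets $P$ and $C_u$ as $X$ and $Y_0$, in some order, so that fewer than $\beta|X||Y_0|$ arcs go from $Y_0$ to $X$. At least half of the vertices of $Y_0$ have at most $2\beta|X|$ outneighbors in $X$. Let them form $Y$.
\end{proof}

We use the following variant of the smooth structures of \cite{BCC6}; related structures appear in \cite{CJ}. An \emph{$(h,K)$-frame} in $T$ consists of disjoint sets $A_1,\dots,A_K\subseteq V(T)$ and, for each $i$, disjoint nonempty transitive sets $S_i^1,\dots,S_i^h\subseteq A_i$ such that
\[
|S_i^j|\ge\frac{\tr(A_i)}{2h}\ \text{ for all } j,\qquad\text{and}\qquad S_i^j\to S_i^k\ \text{ for all } j<k.
\]
The $K(h+1)$ sets $A_i$ and $S_i^j$ are the \emph{blocks}. The \emph{graph of the frame} is the graph $G$ on $A_1\cup\dots\cup A_K$ whose edges are the pairs $xy$ with $x\in A_i$, $y\in A_j$, $i<j$ and $y\to x$. No edge of $G$ lies inside a set $A_i$. Let $N(x)$ be the set of neighbors of $x$ in $G$. The \emph{weight} of $Z\subseteq V(G)$ is
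\[
w(Z)=\sum_{\text{blocks }L}\frac{|Z\cap L|}{|L|},
\]
and $w(x)=w(\{x\})$. Thus weight is additive, and $Z$ occupies at most a fraction $w(Z)$ of each block.

\begin{lemma}\label{frame}
Let $H$ be a tournament with at most $h$ vertices, let $K\ge1$, and let $0<\lambda<1$. There is $c\in(0,1)$ such that, for all large $n$, every $H$-free tournament with $n$ vertices has an $(h,K)$-frame in which $|A_i|\ge cn$ for all $i$, and in which the set
\[
Z_0=\{x\in V(G):\ w(N(x))>\lambda\}
\]
has weight at most $\lambda$.
\end{lemma}

\begin{proof}
Put $m=K(h+1)$ and $\gamma=\lambda^2/(4m^2)$. Take $a$ from Lemma \ref{pair}, and put $c=a^K/2$. Apply Lemma \ref{pair} $K$ times, each time inside the set $Y$ found last. This gives disjoint sets $X_1,\dots,X_K$ of size at least $2cn$ such that, for $i<j$, every vertex of $X_j$ has at most $\gamma|X_i|$ outneighbors in $X_i$.

We choose the blocks inside $X_i$ for $i=K,K-1,\dots,1$ in turn. When we reach $i$, the vertices of $A_{i+1}\cup\dots\cup A_K$ already have their weights, and these sum to at most $m$. For $x\in X_i$, let $d(x)$ be the total weight of the inneighbors of $x$ in $A_{i+1}\cup\dots\cup A_K$. Double counting gives $\sum_{x\in X_i}d(x)\le m\gamma|X_i|$. Hence
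\[
A_i=\{x\in X_i:\ d(x)\le2m\gamma\}
\]
has size at least $|X_i|/2\ge cn$. Since $n$ is large, $\tr(A_i)\ge h$. List a largest transitive subset of $A_i$ in its transitive order, and let $S_i^1,\dots,S_i^h$ be successive intervals of length $\lfloor\tr(A_i)/h\rfloor\ge\tr(A_i)/(2h)$ in this list.

In the resulting frame,
\[
\lambda\, w(Z_0)\le\sum_{x\in V(G)}w(x)\,w(N(x))=2\sum_{x\in V(G)}w(x)\,d(x)\le4m^2\gamma=\lambda^2. \qedhere
\]
\end{proof}

Now let $\theta$ be an ordering of the vertices of a tournament $H$. The \emph{graph of backward arcs} $B(H,\theta)$ has vertex set $V(H)$, and has an edge $uv$ whenever $u$ is before $v$ and $v\to u$. Changing the ordering changes this graph in a simple way:
\begin{equation}\label{toggle}
\text{a pair switches between edge and nonedge exactly when its order is reversed.}
\end{equation}

A \emph{star under $\theta$} is a component of $B(H,\theta)$ formed by a \emph{center} joined to one or more pairwise nonadjacent \emph{leaves}, the center being before all the leaves or after all of them. In a two-vertex star, one of the two vertices is designated as the center. A set $X\subseteq V(H)$ is a \emph{galaxy under $\theta$} if it is a union of stars and isolated vertices of $B(H,\theta)$, and no center of one of these stars lies between two leaves of another. The theorem of \cite{BCC} says that $H$ satisfies EHC if $V(H)$ is a galaxy under some ordering. We shall not need to assume it.

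\section{Tournaments with Two Orderings}

\subsection{Definitions and tools}

A \emph{marked ordering} of $H$ is an ordering $\theta$ together with a partition of $V(H)$ into \emph{hubs} and \emph{leaves}, such that in $B(H,\theta)$ each leaf has at most one neighbor, and this neighbor is a hub. Two leaves are \emph{close} if no hub lies between them in $\theta$.

\begin{definition}\label{orderings}
A marked ordering $\theta$ of $H$ is
\begin{itemize}
\setlength\itemsep{0em}
\item a \emph{triangle ordering} if each component of $B(H,\theta)$ either is a triangle, or has at most one hub and pairwise close leaves;
\item a \emph{tree ordering} if each component of $B(H,\theta)$ either has at most one hub, or has two hubs and pairwise close leaves.
\end{itemize}
\end{definition}

Note that a component without a hub is a single leaf, that the hubs of a component with two hubs are adjacent, and that the vertices of a triangle are all hubs.

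Everything else in the paper follows from the next theorem.

\begin{theorem}\label{main}
Suppose that $H_1$ has a triangle ordering and $H_2$ has a tree ordering. Then there is $\epsilon>0$ such that $\tr(T)\ge|T|^\epsilon$ for every tournament $T$ that is both $H_1$-free and $H_2$-free. In particular, a tournament that has orderings of both kinds satisfies EHC.
\end{theorem}

\begin{remark}\label{rem}
Tree orderings and triangle orderings are essentially the super nebula orderings and triangular galaxy orderings of \cite{ZG2}. Among other results on pairs, that paper proves Theorem \ref{main} when the ordering of $H_1$ has a single triangle. The applications below need arbitrarily many triangles.
\end{remark}

\subsection{An overview of the proof}

We take a frame in a minimal counterexample, and embed a graph of backward arcs in $G$, one component at a time. Since $G$ is sparse, it is easy to keep different components nonadjacent. Criticality supplies the edges of any component with at most two hubs. Two difficulties remain: a triangle that we need may be missing, and a triangle that we do not want may appear. Ramsey's theorem gives a part of the frame in which one of these difficulties never occurs. If triangles are plentiful there, we embed $H_1$. If they can all be destroyed cheaply, we destroy them and embed $H_2$.

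\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=\max(|H_1|,|H_2|,3)$, let $K$ be given by Theorem \ref{ramsey} for $r=3$, and let $\lambda=h^{-4}$. Take $c$ from Lemma \ref{frame} applied to $H_1$, and put $\delta=c/(4h)$. Choose $\epsilon>0$ so small that $\delta^\epsilon>1-\frac1{16h}$ and Lemma \ref{frame} applies to every $n>2^{1/\epsilon}$.

Suppose that the theorem fails for this $\epsilon$, and let $T$ be a smallest counterexample. Then $T$ is $\epsilon$-critical. Put $n=|T|$ and $t=\tr(T)$. By Lemma \ref{critical}, $T$ has a frame as in Lemma \ref{frame}, and
\begin{equation}\label{large}
\tr(X)>\Bigl(1-\frac1{16h}\Bigr)t\qquad\text{whenever }|X|\ge\delta n.
\end{equation}
In particular $\tr(A_i)\ge t/2$, and so $|S_i^j|\ge t/(4h)$ for all $i$ and $j$.

\begin{claim}
Let $L\subseteq A_j$ be a block, let $Y\subseteq L$ with $|Y|\ge|L|/4$, and let $i\ne j$. Then fewer than $|A_i|/(4h)$ vertices of $A_i$ have no $G$-neighbor in $Y$.
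\end{claim}

Indeed, $\tr(Y)\ge t/(16h)$: this follows from \eqref{large} if $L=A_j$, and otherwise $Y$ is transitive and has at least that size. Let $X$ be the set of vertices of $A_i$ with no $G$-neighbor in $Y$. Then $X\to Y$ or $Y\to X$, so $\tr(X)+\tr(Y)\le t$. By \eqref{large}, $|X|<\delta n\le|A_i|/(4h)$. This proves the claim.

\medskip\noindent\emph{Choosing the ordering.}
Color a triple $J\subseteq[K]$ \emph{blue} if some set $D_J$ of weight at most $h^{-3}$ meets every triangle of $G$ inside $\bigcup_{i\in J}A_i$, and \emph{red} otherwise. Let $I=\{i_1<\dots<i_h\}$ be a set whose triples all have the same color.
\begin{itemize}
\setlength\itemsep{0em}
\item In the red case, let $H=H_1$, let $\theta$ be its triangle ordering, and let $D=\emptyset$.
\item In the blue case, let $H=H_2$, let $\theta$ be its tree ordering, and let $D$ be the union of the sets $D_J$ over the triples $J\subseteq I$. Then $D$ meets every triangle of $G$ inside $\bigcup_{i\in I}A_i$.
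\end{itemize}
In both cases $w(D)\le\binom h3h^{-3}<1/6$. We obtain a contradiction by finding $H$ in $T$.

\medskip\noindent\emph{Assigning the blocks.}
Let $F=B(H,\theta)$ and $\theta=(v_1,v_2,\dots)$. Cut $\theta$ into \emph{cells}: each hub is a cell by itself, and each maximal run of consecutive leaves is a cell. If $v_j$ lies in the $s$th cell, put
\[
L(v_j)=A_{i_s}\ \text{ if $v_j$ is a hub},\qquad L(v_j)=S_{i_s}^j\ \text{ if $v_j$ is a leaf}.
\]
These blocks are pairwise disjoint. It suffices to choose $f(v)\in L(v)$ for all $v\in V(H)$ so that $f$ embeds $F$ in $G$ as an induced subgraph. To see this, let $u$ be before $v$. If they are in different cells, then
\[
v\to u\iff uv\in E(F)\iff f(u)f(v)\in E(G)\iff f(v)\to f(u).
\]
If they are in the same cell, then both are leaves, so $u\to v$; and $f(u)\to f(v)$ because $L(u)\to L(v)$.

\medskip\noindent\emph{Embedding the components.}
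We define $f$ on one component of $F$ at a time, never using a vertex of $Z_0$. Let $C$ be the next component, and let $Z$ be the union of $Z_0$ and the sets $N(x)$, over the at most $h-1$ vertices $x$ already used. Then $w(Z)\le h\lambda=h^{-3}$. It suffices to find an induced copy of $C$ that lies in the assigned blocks and avoids $Z$.

If $C$ is a triangle, then we are in the red case, and the blocks assigned to $C$ are the sets $A_i$ with $i$ in some red triple. So $Z$ misses a triangle of $G$ in their union. This triangle has one vertex in each of the three blocks, as required.

Otherwise $C$ has at most two hubs. For $v\in V(C)$ put $U(v)=L(v)\setminus(Z\cup D)$. Since $w(Z\cup D)<1/2$, we have $|U(v)|\ge|L(v)|/2$. If $C$ is a single vertex $v$, any vertex of $U(v)$ will do, so assume that it is not. For each hub $u$ of $C$, let $U'(u)$ consist of the vertices of $U(u)$ that have a $G$-neighbor in $U(v)$ for every leaf $v$ adjacent to $u$. By the claim,
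\[
|U'(u)|\ge\frac{|L(u)|}2-h\cdot\frac{|L(u)|}{4h}=\frac{|L(u)|}4.
\]
If $u$ is the only hub, choose any $f(u)\in U'(u)$. If there are two hubs $u_1,u_2$, the claim gives an edge of $G$ between $U'(u_1)$ and $U'(u_2)$, and we take its ends as $f(u_1)$ and $f(u_2)$. Then, for each leaf $v$, choose $f(v)\in U(v)$ adjacent to the image of its hub. Now every edge of $C$ is mapped to an edge of $G$.

Finally, let $u,v$ be distinct nonadjacent vertices of $C$. If they are close leaves, their images lie in the same set $A_i$, and so are nonadjacent. If not, then by Definition \ref{orderings} we are in the blue case, and $u,v$ have a common neighbor $z$ in $C$. An edge $f(u)f(v)$ would form, with $f(z)$, a triangle inside $\bigcup_{i\in I}A_i$ that misses $D$. This is impossible, so the copy of $C$ is induced.
\end{proof}

\section{Asterisms}

In this section and the next two, we restate the definitions of \cite{ZG} in terms of $B(H,\theta)$. As there, all arcs between different pieces of $H$ are forward, so each piece is a union of components of $B(H,\theta)$.

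A \emph{left $\beta$-asteroid under $\theta$} is a piece with seven vertices $a_1,\dots,a_5,p,q$ whose edges in $B(H,\theta)$ are
\[
a_1a_3,\quad a_1p,\quad a_2a_5,\quad a_5q,\quad a_4q.
\]
Here $a_1,\dots,a_5$ are consecutive in this order, and $p,q$ are consecutive and come after $a_5$. It is a $\beta_1$-asteroid if $p$ is before $q$, and a $\beta_2$-asteroid otherwise. A \emph{right $\beta$-asteroid} is the mirror image: it has the same edges, with the positions read from right to left. The tournament $H$ is an \emph{asterism} if, under some ordering $\theta$, its vertex set is partitioned into $\beta$-asteroids and a galaxy $X$, and no vertex of a $\beta$-asteroid lies between two leaves of a star of $X$.

\begin{theorem}[\cite{ZG}]\label{asterism}
All asterisms satisfy EHC.
\end{theorem}

\begin{proof}
We give the two orderings required by Theorem \ref{main}. In both, the hubs in $X$ are the centers of its stars.

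For the tree ordering, keep $\theta$, and let the hubs of each $\beta$-asteroid be $a_1,a_5,q$. The only components with more than one hub are the paths $a_2\,a_5\,q\,a_4$. The leaves $a_2,a_4$ of such a path are close, because only the leaf $a_3$ lies between them.

For the triangle ordering, rearrange $(a_1,\dots,a_5)$ as $(a_3,a_1,a_5,a_2,a_4)$ in every $\beta$-asteroid, reading from right to left in the right ones. By \eqref{toggle}, the edges $a_1a_3$ and $a_2a_5$ disappear, the edges $a_2a_3$ and $a_4a_5$ appear, and nothing else changes. So the $\beta$-asteroid now consists of the triangle $a_4a_5q$ and the two edges $a_1p$ and $a_2a_3$. Let its leaves be $p$ and $a_3$. The leaves of each star of $X$ are pairwise close, since no center and no vertex of a $\beta$-asteroid lies between two of them.
\end{proof}

\section{Galaxies with Spiders}

A \emph{spider under $\theta$} is a piece consisting of five consecutive \emph{interior vertices} $x_1,\dots,x_5$ and some \emph{legs}. Its edges in $B(H,\theta)$ are $x_1x_4$, $x_2x_5$, and one edge from each leg to one of the two \emph{centers} $x_1,x_5$. The legs joined to a given center form a \emph{bundle}, and each bundle lies entirely before or entirely after the interior vertices. The four choices of sides give the left spiders, the right spiders and the two kinds of middle spiders.

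The ordering $\theta$ is a \emph{super galaxy ordering} if $V(H)$ is partitioned into spiders and a galaxy $X$ under $\theta$, and the following hold:
\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] no interior vertex of a spider lies between two leaves of a star of $X$;
\item[(ii)] no center of a star of $X$ lies between two legs of a bundle;
\item[(iii)] of any two spiders, one lies entirely before the other.
\end{enumerate}
A \emph{galaxy with spiders} is a tournament with a super galaxy ordering that obeys a further restriction on the legs of distinct spiders. We do not need that restriction.

\begin{theorem}\label{spiders}
Every tournament with a super galaxy ordering satisfies EHC. In particular, all galaxies with spiders do.
\end{theorem}

\begin{proof}
Again we apply Theorem \ref{main}, taking the hubs in $X$ to be the centers of its stars.

For the tree ordering, keep $\theta$, and let the hubs of each spider be $x_1$ and $x_5$. Every component then has at most one hub.

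For the triangle ordering, rearrange $(x_1,\dots,x_5)$ as $(x_4,x_1,x_3,x_5,x_2)$ in every spider, and let its hubs be all five interior vertices. By \eqref{toggle}, the edges $x_1x_4$ and $x_2x_5$ disappear, the triangle $x_2x_3x_4$ appears, and nothing else changes. The other components of the spider are $x_1$ with its bundle and $x_5$ with its bundle. The legs of a bundle are pairwise close, by (ii), by (iii), and because they lie on one side of the interior of their own spider. The leaves of a star of $X$ are pairwise close, by (i) and the definition of a galaxy.
\end{proof}

\section{Merging Operation}

A tournament $H$ obtained by \emph{merging} an asterism and a galaxy with spiders has an ordering $\theta$ such that $V(H)$ is partitioned into $\beta$-asteroids, spiders and a galaxy $X$, all under $\theta$, conditions (i)--(iii) hold, and
\begin{enumerate}
\item[(iv)] no vertex of a $\beta$-asteroid lies between two leaves of a star of $X$, or between two legs of a bundle.
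\end{enumerate}
The definition in \cite{ZG} also restricts the legs of distinct spiders, and once more this is unnecessary.

\begin{theorem}
Suppose that $V(H)$ is partitioned into $\beta$-asteroids, spiders and a galaxy under an ordering $\theta$, and that \textup{(i)--(iv)} hold. Then $H$ satisfies EHC. In particular, this is true of every tournament obtained by merging an asterism and a galaxy with spiders.
\end{theorem}

\begin{proof}
Treat the $\beta$-asteroids as in Theorem \ref{asterism} and the spiders as in Theorem \ref{spiders}. The first markings make $\theta$ a tree ordering, exactly as before. The rearrangements act on disjoint intervals of $\theta$, so they can all be carried out together. By (i)--(iv), no hub then lies between two leaves of a star of $X$ or between two legs of a bundle, so the result is a triangle ordering. Theorem \ref{main} now applies.
\end{proof}

\end{document}
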